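\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remrk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Laminar Sampling and the Geometric Approach to Low-Rank Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Kerman and Milenkovic proposed to complete a low-rank matrix by minimizing a geometric objective over candidate column spaces. They showed that a descent path leads from almost every starting point to a global minimum when the rank is one or when no entry is missing, and left the other cases open. Call the set of rows observed in a column its mask. We prove the guarantee for every rank and every laminar pattern, in which any two masks are nested or disjoint. No incoherence or size condition is needed. We also prove a converse. If the rank is $r\ge2$ and the masks that occur at least $r+1$ times determine a generic column space, then the guarantee holds for all matrices if and only if the masks with more than $r$ rows are laminar. For every $r\ge2$, the guarantee already fails on an open set of $(r+2)\times(r+2)$ rank-$r$ matrices with two missing entries.
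\end{abstract}

\section{Introduction}

Data matrices are often of low rank, and often only some of their entries can be acquired. Low-rank matrix completion asks for the remaining entries. Most of its theory assumes that the entries are sampled at random and that the matrix is incoherent. Under these assumptions nuclear norm minimization recovers the matrix \cite{CR}, a regularized factorization objective has no spurious local minima \cite{GLM}, and suitably initialized Riemannian methods need a nearly optimal number of samples \cite{CLY}.

Dai, Kerman and Milenkovic \cite{DKM} obtained a guarantee of a different kind. They search for the column space, and score a candidate by its angles to the possible completions of the columns. Their main result \cite[Theorem 2]{DKM} provides, from almost every starting point, a path along which this geometric objective decreases to zero. It holds for every matrix of every size, but only in two situations: rank one, and full sampling. Thus it covers no matrix of rank at least two with even one missing entry.

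The fully sampled problem on the Grassmann manifold is now well understood \cite{PDT,AS}, and the geometric objective remains in use \cite{LJP}. We know of no extension of the guarantee to further patterns, and of no counterexample. The closest negative result is due to Yalcin, Zhang, Lavaei and Sojoudi \cite{YZLS}, who construct spurious local minima for the symmetric factorization objective under deterministic sampling. Their examples already occur in rank one, where the geometric objective has the guarantee, so they do not decide the question. Pimentel-Alarc\'on, Boston and Nowak \cite{PBN} characterize the patterns that determine a subspace. We use their notion to describe well-posed problems.

Our contributions are the following.
\begin{enumerate}
\item We extend the guarantee from full sampling to all \emph{laminar} patterns, in every rank. These include all staircase patterns, and all patterns in which each column is observed on a cluster of a fixed hierarchy of the rows. For a matrix with $m$ rows, the path consists of at most $m-r$ plane rotations. For almost every start it ends at a true completion.
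\item We prove that laminarity is \emph{necessary} in every rank $r\ge2$, provided that the masks occurring at least $r+1$ times determine the column space. With $r$ in place of $r+1$, this proviso is the sufficient condition for unique completion in \cite[Corollary 2]{PBN}. With $r-1$, our characterization becomes false.
\item We find the smallest instances in which descent can be trapped. We also show that, for a wide range of sampling rates, a random pattern admits an open set of matrices for which the guarantee fails.
\end{enumerate}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:idea} gives an example of failure and the concavity property behind the positive result. Section~\ref{sec:main} states the guarantees and their limits, and Section~\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{Low-Rank Matrix Completion and Preliminaries}\label{sec:prelim}

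Let $X=[x_1,\dots,x_n]\in\R^{m\times n}$ have known rank $r<m$, and let $\Omega\subseteq[m]\times[n]$ be the set of observed positions. The \emph{mask} $\Omega_i\subseteq[m]$ is the set of rows observed in column $i$. For $S\subseteq[m]$, let $\R^S\subseteq\R^m$ be the coordinate subspace. We write $y_S$ and $E_S$ for the orthogonal projections onto $\R^S$ of a vector $y$ and of a subspace $E$. The Grassmann manifold of $r$-dimensional subspaces of $E$ is $\G_r(E)$, and $\G_{m,r}=\G_r(\R^m)$ carries its invariant probability measure.

\subsection{The Geometric Metric}

Suppose that $(x_i)_{\Omega_i}\neq0$. Let $\bar x_i$ be this vector normalized, and put $\B_i=\R\bar x_i+\R^{[m]\setminus\Omega_i}$. The atomic function of \cite{DKM} is the squared sine of the smallest principal angle between $\U\in\G_{m,r}$ and $\B_i$. Equivalently,
\begin{equation}\label{eq:atom}
f_{G,i}(\U)=\min_{u}\left(\|u_{\Omega_i}\|^2-\langle\bar x_i,u\rangle^2\right)
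=\min_{u,\alpha}\|(u-\alpha x_i)_{\Omega_i}\|^2,
\end{equation}
where $u$ ranges over the unit vectors of $\U$ and $\alpha$ over $\R$. As in \cite{DKM}, $f_{G,i}=0$ if $(x_i)_{\Omega_i}=0$, and $f_G=\sum_i f_{G,i}$.

A subspace $\U$ is \emph{consistent} if $(x_i)_{\Omega_i}\in\U_{\Omega_i}$ for all $i$, that is, if it contains the columns of a completion. Consistent subspaces are zeros of $f_G$. We also note that
\begin{equation}\label{eq:trivial}
\spn(X)\subseteq E\ \text{ and }\ \dim E_{\Omega_i}\le r\quad\Longrightarrow\quad f_{G,i}=0\ \text{ on }\G_r(E).
\end{equation}
Indeed, if $(x_i)_{\Omega_i}\ne0$, the natural map $\U\to E_{\Omega_i}/\R\bar x_i$ has a nonzero kernel. In particular, only masks with more than $r$ rows matter. We call them \emph{active}.

\subsection{Sampling Patterns}

The pattern $\Omega$ is \emph{laminar} if any two active masks are nested or disjoint.

For a family $\mathcal H$ of subsets of $[m]$, each with more than $r$ elements, put
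\[
Z_{\mathcal H}(\V)=\{y\in\R^m:\ y_T\in\V_T\text{ for all }T\in\mathcal H\}.
\]
Call $\V\in\G_{m,r}$ \emph{generic} if $\dim\V_S=r$ whenever $|S|\ge r$ and if, among such subspaces, it minimizes $\dim Z_{\mathcal H}$ for every $\mathcal H$. These are finitely many maximal-rank conditions, so the generic subspaces form an open dense set. The family $\mathcal H$ is \emph{determining} if $Z_{\mathcal H}(\V)=\V$ for generic $\V$. This is the identifiability property of \cite{PBN}. If the active masks are not determining, a generic matrix has several completions, however many columns it has.

\subsection{Descent Paths and Traps}

We say that $(X,\Omega)$ has the \emph{descent property} if almost every $\U_0\in\G_{m,r}$ is joined to a zero of $f_G$ by a continuous path along which $f_G$ does not increase. This is a weak form of the guarantee in \cite{DKM}. Our positive result gives strict decrease, and our negative results refute even the weak form.

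A \emph{trap} is a compact set $\mathcal K\subseteq\G_{m,r}$ that contains no zero of $f_G$ and has an interior point $\U^\circ$, its \emph{center}, such that $f_G>f_G(\U^\circ)$ on $\partial\mathcal K$. A trap contains a spurious local minimum, and a spurious valley in the sense of \cite{VBB}. No nonincreasing path that starts near the center can leave it, so a trap rules out the descent property. By continuity, a trap survives small changes of its center and of the columns whose observed part is nonzero.

\section{From Full Sampling to Laminar Sampling}\label{sec:idea}

\subsection{Why Descent Can Fail}

\emph{Example 1:} Let $0<\zeta\ll\epsilon\ll1$, and consider the observations
\[
\begin{bmatrix}
1&?&0&\zeta\\
\epsilon^2&\zeta\epsilon&0&\zeta\epsilon^2\\
?&\zeta&0&\zeta\epsilon\\
0&1&1&1
\end{bmatrix}.
\]
The unique rank-two completion has its column space spanned by $e_4$ and $(1,\epsilon^2,\epsilon,0)^T$. Changing the sign of the third coordinate gives a subspace with $f_G=O(\zeta^2\epsilon^2)$. To undo the change, that coordinate must pass through infinity or through zero. The last two columns make the first route too expensive, and the first two columns make the second too expensive. Theorem~\ref{thm:cross} below makes this precise.

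\subsection{Concavity Along Plane Rotations}

The proofs in \cite{DKM} decrease all atomic functions at once. We use instead a concavity property of their sum.

\begin{lemma}\label{lem:rot}
Let $E\supseteq\spn(X)$ be a subspace, and let $S\subseteq[m]$ satisfy $E_S\subseteq E$ and $\dim E_S>r$. Suppose that each column with a nonzero observed part satisfies $\Omega_i\supseteq S$, or $\Omega_i\cap S=\emptyset$, or $\dim E_{\Omega_i}\le r$. Choose a unit vector $\nu\in E_S$ orthogonal to $\spn(X)$, and put $E'=E\cap\nu^\perp$. For a unit vector $p\in E_S\cap\nu^\perp$, let $R_{p,\tau}$ be the rotation that sends $p$ to $p\cos\tau+\nu\sin\tau$ and fixes $\spn(p,\nu)^\perp$.
\begin{enumerate}
\item Every $\U\in\G_r(E)$ equals $R_{p,\tau}\U'$ for some $p$, some $\tau\in[0,\pi]$ and some $\U'\in\G_r(E')$.
\item For such $p$ and $\U'$, the value $f_G(R_{p,\tau}\U')$ is a concave function of $\cos\tau$ for $\tau\in[0,\pi]$. Both ends of this arc lie in $\G_r(E')$.
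\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Since $\dim E_S>r$, the vector $\nu$ exists, and so does a unit vector $\nu'\in E_S$ orthogonal to $\U$. Write $\nu'=\nu\cos\tau-p\sin\tau=R_{p,\tau}\nu$. Then $\U'=R_{p,\tau}^{-1}\U$ lies in $E'$. This proves the first part.

Fix a unit vector $u'\in\U'$ and put $u=R_{p,\tau}u'$. If $\Omega_i\cap S=\emptyset$, then $u_{\Omega_i}$ does not depend on $\tau$. If $\Omega_i\supseteq S$, then $\|u_{\Omega_i}\|$ does not depend on $\tau$. In that case $\bar x_i\perp\nu$, so
\begin{equation}\label{eq:affine}
\langle\bar x_i,u\rangle=\langle\bar x_i,u'\rangle+(\cos\tau-1)\langle p,u'\rangle\langle\bar x_i,p\rangle .
\end{equation}
In both cases \eqref{eq:atom} expresses $f_{G,i}$ as a minimum of concave functions of $\cos\tau$. The remaining atomic functions vanish by \eqref{eq:trivial}. Finally, $R_{p,0}$ and $R_{p,\pi}$ preserve $E'$.
\end{IEEEproof}

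From any point of an interval, a concave function is nonincreasing toward at least one end. The lemma therefore lowers the ambient dimension by one without increasing $f_G$.

\section{Performance Guarantees}\label{sec:main}

\begin{thm}\label{thm:lam}
Let $X$ be any matrix of rank $r$, and let $\Omega$ be laminar. Every $\U_0\in\G_{m,r}$ is joined to a zero of $f_G$ by a path, made of at most $m-r$ plane rotations, along which $f_G$ does not increase. For almost every $\U_0$, the path can be chosen so that $f_G$ strictly decreases along each rotation and the endpoint is consistent.
\end{thm}

The proof is in Appendix~\ref{app:lam}. The next theorem shows that, for redundantly determined problems of rank at least two, no other pattern has the guarantee.

\begin{thm}\label{thm:main}
Let $r\ge2$. Suppose that the active masks that occur in at least $r+1$ columns each form a determining family, or that at least $r$ columns are fully observed. Then the following are equivalent.
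\begin{enumerate}
\item[(a)] $\Omega$ is laminar.
\item[(b)] $(X,\Omega)$ has the descent property for every $X$ of rank $r$.
\item[(c)] For every $X$ of rank $r$, the function $f_G$ has no trap.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}

We need two constructions of traps. The first uses the following assumption.

\textbf{\emph{Assumption I}}: After reordering the columns, there are rows $j\in\Omega_1\cap\Omega_2$, $k\in\Omega_1\setminus\Omega_2$ and $l\in\Omega_2\setminus\Omega_1$, and a set $A\subseteq[m]\setminus\{j,k,l\}$, with two properties. First, $A$ meets each of $\Omega_1$ and $\Omega_2$ in at least $r-1$ rows. Second, every row is observed in at least $r$ of the columns in
\[
J=\{i\ge3:\ \Omega_i\supseteq A\cup\{k\}\}.
\]

\begin{thm}\label{thm:cross}
\emph{(Crossing Masks)} Let $r\ge2$ and let Assumption I hold. Then $f_G$ has a trap for all $X$ in a nonempty open subset of the manifold of rank-$r$ matrices.
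\end{thm}

\begin{thm}\label{thm:nofull}
\emph{(No Full Mask)} Let $r\ge2$, and let $\mathcal H$ be an inclusion-minimal determining family with $[m]\notin\mathcal H$. There is a rank-$r$ matrix, with $r$ or $r+1$ columns for each mask in $\mathcal H$ and no other columns, for which $f_G$ has a trap. All of its columns have a nonzero observed part.
\end{thm}

These theorems are proved in Appendices~\ref{app:cross} and~\ref{app:nofull}.

By Theorem~\ref{thm:lam}, (a) implies (b) and (c). Suppose now that $\Omega$ is not laminar. It suffices to find a trap. If $r$ columns are fully observed, take two active masks that are neither nested nor disjoint. Assumption I then holds with $A=[m]\setminus\{j,k,l\}$, and Theorem~\ref{thm:cross} applies. Otherwise, choose a minimal determining family among the masks that occur at least $r+1$ times. It does not contain $[m]$. Apply Theorem~\ref{thm:nofull} and set the unused columns to zero. This proves Theorem~\ref{thm:main}.

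\subsection{General Sampling Patterns}

Assumption I does not require any mask to be repeated, and it is typical.

\begin{cor}
Fix $r\ge2$, let $m\ge r+2$, and observe each entry independently with probability $q$. Suppose that $nq^{r+1}/\log m\to\infty$ and $nq^{r+1}(1-q)\to\infty$. With probability tending to one, the resulting pattern admits a nonempty open set of rank-$r$ matrices without the descent property.
\end{cor}
\begin{IEEEproof}
Fix three rows $j,k,l$ and a set $A$ of $r-1$ further rows. Each column in the first half of the matrix qualifies as column $1$ of Assumption I with probability $q^{r+1}(1-q)$, and likewise as column $2$. Each column in the second half observes $A\cup\{k\}$ and a given row with probability at least $q^{r+1}$. The Chernoff bound and a union bound over the rows give Assumption I.
\end{IEEEproof}

Some redundancy is nevertheless needed in Theorem~\ref{thm:main}.

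\begin{prop}\label{prop:few}
If $n\le r+1$, then $f_G$ has no trap, for any $X$ and $\Omega$.
\end{prop}

The proof is in Appendix~\ref{app:few}. Consider $r-1$ full columns together with two active masks that are neither nested nor disjoint. This pattern satisfies (c) but not (a). Hence the number $r$ of full columns in Theorem~\ref{thm:main} is optimal, and the multiplicity $r+1$ cannot be lowered to $r-1$.

Theorem~\ref{thm:cross} gives traps with $m=n=r+2$ and two missing entries. None of these three numbers can be reduced. Patterns with $m\le r+1$ or with one missing entry are laminar, and Proposition~\ref{prop:few} covers $n\le r+1$.

\begin{remrk}
The word ``determining'' cannot be dropped either. Suppose that row $k$ is never observed. Stretching the $k$th coordinate of $\U$ increases no atomic function. Unless $\U\perp e_k$, it leads to a subspace containing $e_k$, which is a zero of $f_G$.
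\end{remrk}

\begin{remrk}
It is stated in \cite{DKM}, after Theorem 1 there, that the zeros of $f_G$ form the closure of the set of consistent subspaces. This does not hold for every pattern. Take $m=4$, $r=2$, and two generic columns for each of the masks $\{2,3,4\}$ and $\{1,3,4\}$. The consistent subspace is unique, yet $\spn(e_1,e_2)$ is another zero. For this reason we prove the consistency claim of Theorem~\ref{thm:lam} directly.
\end{remrk}

\section{Conclusion}\label{sec:concl}

The descent guarantee for the geometric objective holds in every rank for laminar patterns. In rank $r\ge2$ it holds for no other pattern in which a determining family of masks occurs $r+1$ times. We have not decided whether $r$ repetitions suffice, nor classified all patterns with less redundancy. Like the theorem that it extends, our positive result concerns the existence of descent paths. It does not assert the convergence of a particular gradient method.

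\appendix

\subsection{Proof of Theorem \ref{thm:lam}}\label{app:lam}

Ignore the columns whose observed part is zero. Call a subspace $E\supseteq\spn(X)$ \emph{admissible} if $E_T\subseteq E$ for every mask $T$ with $\dim E_T>r$. The space $\R^m$ is admissible.

Let $E$ be admissible. If $\dim E_T\le r$ for all masks $T$, then $f_G=0$ on $\G_r(E)$ by \eqref{eq:trivial}, and we stop. Otherwise let $S$ be an inclusion-minimal mask with $\dim E_S>r$. By laminarity, each mask $T$ with $\dim E_T>r$ contains $S$ or is disjoint from it. Thus Lemma~\ref{lem:rot} applies, and one rotation takes any point of $\G_r(E)$ to $\G_r(E')$ without increasing $f_G$.

The space $E'$ is admissible. Indeed, let $\dim E'_T>r$ and $y\in E'$. Then $y_T\in E$. Moreover, $\langle y_T,\nu\rangle$ equals $\langle y,\nu\rangle=0$ if $T\supseteq S$, and is zero if $T\cap S=\emptyset$. Hence $y_T\in E'$. The dimension drops by one at each step and stays at least $r$, so we stop after at most $m-r$ rotations. This proves the first claim.

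For the second claim we use two standard facts \cite{BCR}. Sets defined by first-order formulas in polynomial inequalities are semialgebraic. A dense semialgebraic subset of a Grassmann manifold has dense interior and full measure.

The chain of spaces above does not depend on $\U_0$. We show by backward induction that, for each $E$ in the chain, the second claim holds on a dense open semialgebraic set $\mathcal O\subseteq\G_r(E)$. For the last space, take the subspaces with $\U_{\Omega_i}=E_{\Omega_i}$ for all $i$. They are consistent.

Suppose that $\mathcal O'\subseteq\G_r(E')$ has been found, and let $i$ be a column with mask $S$. Let $\mathcal O_1$ consist of the subspaces $R_{p,\tau}\U'$ with
\[
\U'\in\mathcal O',\qquad R_{p,\pi}\U'\in\mathcal O',\qquad\langle\bar x_i,p\rangle\ne0 .
\]
Such triples $(\U',p,\tau)$ are dense among all triples, because $\bar x_i\in E_S\cap\nu^\perp$. By the first part of Lemma~\ref{lem:rot}, $\mathcal O_1$ is dense.

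Let $\mathcal O_2$ consist of those $\U\in\G_r(E)$ for which some minimizer $u$ in \eqref{eq:atom}, for this column $i$, has $\langle\nu,u\rangle\neq0$. This set is dense as well. To see this, note that $\B_i\cap E$ has codimension $\dim E_S-1\ge r$ in $E$, so $f_{G,i}>0$ on a dense set. At a point of that set, $y=u_S-\langle\bar x_i,u\rangle\bar x_i$ is nonzero. If $\langle\nu,u\rangle=0$, then $y\perp\nu$. A small rotation in the plane $\spn(y,\nu)$ then preserves $E$ and $f_{G,i}$, and moves $\U$ into $\mathcal O_2$.

Let $\mathcal O$ be the interior of $\mathcal O_1\cap\mathcal O_2$, and write $\U\in\mathcal O$ as $R_{p,\tau_0}\U'$ as in the definition of $\mathcal O_1$. For each column not covered by \eqref{eq:trivial}, freeze a vector $u'\in\U'$ that gives a minimizer at $\tau_0$. This yields a concave quadratic in $\cos\tau$ that bounds $f_G$ from above on the arc, with equality at $\tau_0$. For column $i$ we can arrange
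\[
0\ne\langle\nu,u\rangle=\langle p,u'\rangle\sin\tau_0 .
\]
Hence $0<\tau_0<\pi$, and the quadratic is strictly concave by \eqref{eq:affine}. On one side of $\tau_0$ it stays strictly below $f_G(\U)$, and so does $f_G$. By concavity, $f_G$ strictly decreases as $\tau$ moves away from $\tau_0$ on that side. The arc ends in $\mathcal O'$, which completes the induction.

\subsection{Proof of Theorem \ref{thm:cross}}\label{app:cross}

We first use only the columns in $\{1,2\}\cup J$. Choose an $(r-1)$-dimensional subspace $W\subseteq\R^A$ on which the restrictions to $\Omega_1$ and to $\Omega_2$ are injective. Choose a unit vector $z\in W$. For $i\in J$, choose pairs $(z_i,d_i)\in W\times\R$ with $\|z_i\|=1$, any $r$ of which are linearly independent. For small $\epsilon,\zeta>0$, put $w_\pm=e_k+\epsilon^2e_j\pm\epsilon e_l$ and
\[
x_1=w_+,\qquad x_2=z+(\zeta/\epsilon)w_+,\qquad x_i=z_i+\zeta d_iw_+\quad(i\in J).
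\]
These columns span $W+\R w_+$. Below, $C$ denotes constants that are independent of $\epsilon$ and $\zeta$.

Let $\U^\circ=W+\R w_-$. Using the normalizations of $w_-$, $z-(\zeta/\epsilon)w_-$ and $z_i+\zeta d_iw_-$ in \eqref{eq:atom}, we get
\begin{equation}\label{eq:level}
f_G(\U^\circ)\le C\zeta^2\epsilon^2 .
\end{equation}
Put $\V_0=W+\R e_k$, and identify a linear map $Y:\V_0\to\V_0^\perp$ with its graph. The true column space is the map $Y_*$ that vanishes on $W$ and sends $e_k$ to $\epsilon^2e_j+\epsilon e_l$. We show that
\[
\mathcal K=\{Y:\ \|Y\|\le1,\ (Ye_k)_l\le0\}
\]
is a trap with center $\U^\circ$.

Let $\|Y\|\le1$ and $f_G(Y)\le1/4$. For $i\in J$ put $\xi_i=z_i+\zeta d_ie_k$, so that $x_i=\xi_i+Y_*\xi_i$. Let $u=v+Yv$ and $\alpha$ attain \eqref{eq:atom}. Since $\V_0\subseteq\R^{\Omega_i}$,
\[
f_{G,i}(Y)=\|v-\alpha\xi_i\|^2+\|(Yv-\alpha Y_*\xi_i)_{\Omega_i}\|^2 .
\]
As $\|v\|\ge1/\sqrt2$, this gives $|\alpha|\ge1/C$, and then $\|((Y-Y_*)\xi_i)_{\Omega_i}\|\le C\sqrt{f_G(Y)}$. Each row lies in $r$ of these masks, and the corresponding pairs $(z_i,d_i)$ form a basis of $W\times\R$. Therefore
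\begin{equation}\label{eq:coercive}
\|Y|_W\|+\zeta\|(Y-Y_*)e_k\|\le C\sqrt{f_G(Y)} .
\end{equation}
Since $Y_*\notin\mathcal K$, the set $\mathcal K$ contains no zero.

Now let $Y\in\partial\mathcal K$ satisfy $f_G(Y)\le f_G(\U^\circ)$. By \eqref{eq:level} and \eqref{eq:coercive}, $\|Y|_W\|\le C\zeta\epsilon$ and $\|Y\|\le C\epsilon$. For small $\epsilon$ it follows that $(Ye_k)_l=0$.

Fix such an $\epsilon$, and suppose that these boundary points exist along a sequence $\zeta\to0$. A subsequence converges to a subspace $W+\R w$ with $w_k=1$, at which $f_{G,1}=0$. Thus some nonzero vector $z'+\beta w$, with $z'\in W$, agrees on $\Omega_1$ with a multiple of $w_+$. Row $k$ shows that this multiple is $\beta w_+$. We have $\beta\ne0$, since otherwise $z'_{\Omega_1}=0$ and $z'=0$. Row $j$ then gives $w_j=\epsilon^2\neq0$. Consequently the restriction to $\Omega_2$ is injective on $W+\R w$.

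Let $(u,\alpha)$ attain \eqref{eq:atom} for column $2$ along the subsequence. Since $(x_2)_{\Omega_2}\to z_{\Omega_2}$ and $f_{G,2}\to0$, this injectivity gives $u-\alpha z\to0$. Hence $|\alpha|\to1$. On the other hand, $(Ye_k)_l=0$ implies $|u_l|\le\|Y|_W\|\le C\zeta\epsilon$. Row $l$ of the residual gives $|u_l-\alpha\zeta|\le C\zeta\epsilon$. So $|\alpha|\le C\epsilon$, a contradiction if $\epsilon$ was chosen small enough. Thus $\mathcal K$ is a trap for small $\zeta$.

Finally, apply to the columns and to $\U^\circ$ an orthogonal map $R$ close to the identity, such that $Rz$ has no zero entry. The trap survives. Set every remaining column equal to $Rz$. The new atomic functions are nonnegative and vanish at the center $R\U^\circ$, so the trap survives again. Every column with a nonempty mask now has a nonzero observed part. Hence all nearby rank-$r$ matrices have a trap.

\subsection{Proof of Theorem \ref{thm:nofull}}\label{app:nofull}

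We make one row very large. In a suitable limit the objective reduces to the angle between a fixed vector and a ray of a quadratic cone, and this angle has a spurious local minimum.

Fix $S\in\mathcal H$, a row $k\notin S$, and a generic $\V$. Put $\mathcal F=\mathcal H\setminus\{S\}$ and $Z=Z_{\mathcal F}(\V)$. By minimality, $\dim Z>r$. We have $Z_T=\V_T$ for $T\in\mathcal F$. The restriction to $S$ is injective on $Z$, since a vector in its kernel lies in $Z_{\mathcal H}(\V)=\V$. For any subspace $E$, write $E^0=E\cap e_k^\perp$ and $E^0_T=(E^0)_T$.

Call $T\in\mathcal F$ \emph{tied} if every $y\in Z$ with $y_T=0$ has $y_k=0$. Let $\mathcal T$ be the family of tied masks. All other masks of $\mathcal H$, including $S$, are \emph{loose}. Loose masks do not contain $k$.

\medskip
\noindent\textbf{Two lemmas.}
Let $\mathcal R$ be the set of $\U\in\G_{m,r}$ such that $\U\ne\U^0$, $\dim\U_T=r$ for all $T\in\mathcal T$, and $\dim Z_{\mathcal T}(\U)\le\dim Z_{\mathcal T}(\V)$. By semicontinuity of rank, $\mathcal R$ is open and the last inequality is an equality on it.

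\begin{lemma}\label{lem:tied}
For $\U\in\mathcal R$, $T\in\mathcal T$ and $x\perp e_k$,
\[
\dist(x_T,\U^0_T)\le C\sum_{T'\in\mathcal T}\dist(x_{T'},\U_{T'}),
\]
where $C$ is locally bounded in $\U$.
\end{lemma}
\begin{IEEEproof}
We first claim that every $y\in Z_{\mathcal T}(\V)$ with $y_T=0$ has $y_k=0$. We may assume that $k\notin T$. The claim says that adding $T\cup\{k\}$ to $\mathcal T$ does not shrink $Z_{\mathcal T}(\V)$, and being tied is the same statement for $\mathcal F$. Neither statement depends on the choice of the generic subspace.

Choose $\nu\in\R^{T\cup\{k\}}\cap\V^\perp$ with $\nu_k=1$. Since $T$ is tied, $\nu\perp Z$. Hence
\[
\nu=\sum_{T'\in\mathcal F}\nu^{T'},\qquad\nu^{T'}\in\R^{T'}\cap\V^\perp .
\]
Take a representation with the fewest nonzero terms. These terms are linearly independent.

For any $m\times m$ matrix $M$, the subspace $(I+tM)\V$ is generic for small $t$. The space of relations of the displayed form therefore has constant dimension, and our relation extends to a continuous family $\nu(t)=\sum\nu^{T'}(t)$. Let $y\in Z$ with $y_T=0$, and let $v^{T'}\in\V$ agree with $y$ on $T'$. As $y$ vanishes on $T\cup\{k\}$,
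\[
0=\langle\nu(t),y\rangle=\sum\langle\nu^{T'}(t),v^{T'}\rangle=-t\sum\langle\nu^{T'}(t),Mv^{T'}\rangle .
\]
Divide by $t$ and let $t\to0$. Since $M$ is arbitrary, linear independence gives $v^{T'}=0$ whenever $\nu^{T'}\neq0$. For such $T'$, the kernel of $Z\to Z_T$ is thus contained in the kernel of $Z\to Z_{T'}$. The two kernels have the same dimension, so they coincide, and $T'$ is tied. It follows that $\nu\perp Z_{\mathcal T}(\V)$, which proves the claim.

Now consider the linear map that sends $y$ to $y_T$ together with the projections of $y$ onto $\R^{T'}\cap\U^\perp$, $T'\in\mathcal T$. It is continuous in $\U\in\mathcal R$ and has constant rank. Its kernel is orthogonal to $e_k$ for generic $\U$, and hence for all $\U\in\mathcal R$. Therefore
\[
|y_k|\le C\Big(\|y_T\|+\sum_{T'\in\mathcal T}\dist(y_{T'},\U_{T'})\Big).
\]
Apply this to $y=x-v$, where $v\in\U$ minimizes $\|(x-v)_T\|$. This bounds $|v_k|$ by the right side of the lemma. It remains to subtract from $v$ the vector $v_kz$, where $z$ is the shortest vector of $\U$ with $z_k=1$.
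\end{IEEEproof}

Let $D_\rho$ multiply the $k$th coordinate by $\rho\ge1$. For a column $x$ with mask $T$, let $F_\rho^{x,T}(\U)$ be $\rho^2$ times the atomic function of the column $D_\rho x$ at $D_\rho\U$. Define
\[
g^{x,T}(\U)=\min\{\|(v-\alpha x)_T\|^2:\ v\in\U,\ v_k=1,\ \alpha\in\R\},
\]
with the additional constraint $\alpha x_k=1$ if $k\in T$.

\begin{lemma}\label{lem:heavy}
Suppose that $x_k\ne0$, that $\U\ne\U^0$, and that $(v,\alpha)\mapsto(v-\alpha x)_T$ is injective on $\U^0\times\R$. Then $g^{x,T}$ is continuous at $\U$. If $\U_\rho\to\U$ as $\rho\to\infty$, then $F^{x,T}_\rho(\U_\rho)\to g^{x,T}(\U)$.
\end{lemma}
\begin{IEEEproof}
Near $\U$, the function $g^{x,T}$ is the residual of a least-squares problem of full column rank, so it is continuous. Next, $F^{x,T}_\rho(\U_\rho)$ is the minimum of $\|D_\rho(v-\alpha x)_T\|^2$ over $\alpha$ and over $v\in\U_\rho$ with $\|D_\rho v\|=\rho$. Approximating a minimizer for $g^{x,T}(\U)$ by vectors of $\U_\rho$ with $k$th entry one gives the upper bound.

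For the lower bound, the minimizers have $|v_k|\le1$ and bounded residual, so they are bounded by injectivity. Hence $|v_k|\to1$, and $v_k-\alpha x_k\to0$ if $k\in T$. Every limit point is, up to sign, feasible for $g^{x,T}(\U)$.
\end{IEEEproof}

\medskip
\noindent\textbf{The matrix.}
Choose an $r$-dimensional subspace $\A\subseteq Z^0$ with $\A_T=Z^0_T$ for all $T\in\mathcal F$. Almost every choice works. Choose $h\in Z\cap\A^\perp$ with $h_k=1$. Then:
\begin{itemize}
\item For loose $T$, $\dim\A_T=r$. If also $T\ne S$, then $\A_T=\V_T$.
\item For tied $T$, $\dim\A_T=r-1$ and $\V_T=\A_T\oplus\R h_T$.
\end{itemize}
Let $P_T$ be the orthogonal projection onto $\R^T\cap\A^\perp$.

Take a basis $a_1,\dots,a_r$ of $\A$ and a small $\beta\neq0$, both to be specified. Put
\[
a_0=\tfrac{1+\beta}{2}\,a_1+\tfrac{1-\beta}{2}\,a_2 .
\]
Let $\phi_*$ be the linear functional on $\A$ with $\phi_*(a_i)=1$ for all $i$, and let $\epsilon>0$. Give each loose mask the $r+1$ columns $x_i=a_i+\epsilon h$, $0\le i\le r$. Give each tied mask the column $x_0$ and the $r-1$ vectors of a fixed basis of $\ker\phi_*$. We call the latter columns \emph{stiff}. All the columns together span the $r$-dimensional space $\{a+\epsilon\phi_*(a)h:a\in\A\}$. The required matrix is obtained by applying $D_\rho$ to them.

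\medskip
\noindent\textbf{The limiting objective.}
For a linear map $Y:\A\to\A^\perp$, let $\U(Y)=\{a+\epsilon Ya:a\in\A\}$ and $\phi(a)=(Ya)_k$. We work where all $\phi(a_i)$ are nonzero and
\begin{equation}\label{eq:transv}
\text{restriction to $T$ maps $\ker\phi$ and $\ker\phi_*$ onto $\A_T$, for all }T\in\mathcal T .
\end{equation}
Put $s_i=1/\phi(a_i)$ and $y_i=s_iYa_i$. Let $\bar s$ and $\bar y$ be their averages over $0\le i\le r$. Define
\[
\mathcal M=\{Y:\ P_TYa=0\text{ for all }a\in\ker\phi,\ T\in\mathcal T\}.
\]
The following statements hold for small $\epsilon$, uniformly on compact sets of such maps $Y$.

For tied $T$, the space $\U(Y)^0_T$ has dimension $r-1$. It equals $\A_T$ for all tied $T$ exactly when $Y\in\mathcal M$. On $\mathcal M$ the stiff columns therefore cost nothing, and
\begin{equation}\label{eq:UT}
\U(Y)_T=\A_T+\R\bar y_T\qquad(T\in\mathcal T).
\end{equation}
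Moreover, on $\mathcal M$ we have $g^{x_0,T}=q_T(\bar y-h)$ for tied $T$. Here $q_T(d)$ is $\dist^2(d_T,\A_T)$ if $k\in T$, and $\dist^2(d_T,\V_T)$ otherwise.

For loose $T$, parametrize the feasible pairs in $g^{x_i,T}$ by $b\in\A$, through
\[
v=(I+\epsilon Y)(\alpha a_i+b),\qquad \epsilon\alpha=s_i(1-\epsilon\phi(b)).
\]
Then $v-\alpha x_i=b+y_i-s_ih+O(\epsilon\|b\|)$. Since $b\mapsto b_T$ is injective, $g^{x_i,T}\to\|P_T(y_i-s_ih)\|^2$ as $\epsilon\to0$. On $\mathcal M$, every column that is not stiff satisfies the hypothesis of Lemma~\ref{lem:heavy}. For loose masks this follows from $a_i\notin\ker\phi$, and for tied masks from $h_T\notin\A_T$.

Let $g$ be the sum of $g^{x,T}$ over the columns that are not stiff. Splitting each sum of squares into its mean and variance parts, we find that $g$ converges on $\mathcal M$, as $\epsilon\to0$, to
\[
\Psi(Y)=Q_0(\bar y-h,\bar s-1)+\sum_{i=0}^rQ_1(y_i-\bar y,s_i-\bar s),
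\]
where
\[
Q_1(d,\sigma)=\sum_{T\text{ loose}}\|P_T(d-\sigma h)\|^2,\qquad
Q_0(d,\sigma)=(r+1)Q_1(d,\sigma)+\sum_{T\in\mathcal T}q_T(d).
\]
In $\Psi$, the first argument of $Q_0$ lies in $H_0=\A^\perp\cap e_k^\perp$. That of $Q_1$ lies in $H_1=\{d\in H_0:P_Td=0\text{ for all }T\in\mathcal T\}$.

For $\ell=0,1$, the form $Q_\ell$ is positive definite on $H_\ell\times\R$. Indeed, if it vanishes at $(d,\sigma)$, then $d\in Z$ and $(d-\sigma h)_S\in\A_S$. Injectivity on $Z$ gives $d-\sigma h\in\A\cap\A^\perp=\{0\}$. The $k$th entry then gives $\sigma=0$, and so $d=0$.

For given $\sigma$, the form $Q_\ell$ thus has a unique minimizer $\sigma d_\ell\in H_\ell$, with value $\kappa_\ell\sigma^2$ and $\kappa_\ell>0$. The quantities $d_\ell$ and $\kappa_\ell$ do not depend on $\beta$ or on the basis of $\A$. For given $\phi$, all of these minima are attained at once by exactly one map in $\mathcal M$, namely
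\[
Ya=\phi(a)\big(h+(\bar s-1)d_0\big)+\big(\phi_*(a)-\bar s\phi(a)\big)d_1 .
\]
Let $\theta$ be the angle between $s=(s_0,\dots,s_r)$ and $\mathbf 1=(1,\dots,1)$. For $\bar s>0$, the minimum value is
\begin{equation}\label{eq:psi}
\kappa_0(\bar s-1)^2+(r+1)\kappa_1\bar s^2\tan^2\theta .
\end{equation}

\medskip
\noindent\textbf{A spurious minimum of the limit.}
The map $\phi\mapsto s$ is a homeomorphism onto the set of points with nonzero coordinates on the cone
\[
2s_1s_2=s_0\big((1-\beta)s_1+(1+\beta)s_2\big).
\]
Near $\beta=0$ and $s=(1,0,0,1,\dots,1)$, this equation gives $s_2=-s_1+2\beta s_1-2s_1^2$ up to terms of third order. To the same order,
\[
\|s-\mathbf1\|^2=2+6s_1^2-4\beta s_1+\sum_{i\ne1,2}(s_i-1)^2 .
\]
By the implicit function theorem, for small $\beta\ne0$ this function has a strict local minimum on the cone, with
\[
s_1=\tfrac{\beta}{3}+O(\beta^2),\qquad s_2=-\tfrac{\beta}{3}+O(\beta^2),\qquad
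\|s-\mathbf1\|^2=2-\tfrac23\beta^2+O(\beta^3).
\]
All its coordinates are nonzero. The squared distance from $\mathbf1$ to a nearby ray is $(r+1)\sin^2\theta$. The ray through this point is therefore a strict local minimizer of $\theta$, with a value $\theta_\beta\in(0,\pi/2)$ that is not constant in $\beta$.

By \eqref{eq:psi}, $\Psi$ has a strict local minimizer $Y^\circ$ on $\mathcal M$, with $\Psi(Y^\circ)>0$ and
\[
\bar s=\frac{\kappa_0}{\kappa_0+(r+1)\kappa_1\tan^2\theta_\beta},\qquad \bar y=h+(\bar s-1)d_0 .
\]
For $\bar y=h$, the spaces in \eqref{eq:UT} are the spaces $\V_T$. Hence, for $\bar y=h+td_0$, they satisfy the rank conditions defining $\mathcal R$ for all but finitely many $t$. Fix $\beta$ so that $t=\bar s-1$ is not exceptional. Then fix the basis $a_1,\dots,a_r$ so that \eqref{eq:transv} holds at $Y^\circ$. Almost every basis works, since \eqref{eq:transv} only asks $\phi$ and $\phi_*$ to be nonzero on finitely many lines. All columns now have a nonzero observed part.

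\medskip
\noindent\textbf{The trap.}
Choose a small compact neighborhood $\mathcal N$ of $Y^\circ$ in the space of all maps $Y$. Then fix $\epsilon$ so small that the following hold.
\begin{itemize}
\item $\U(Y)\in\mathcal R$ for $Y\in\mathcal N\cap\mathcal M$.
\item The minimum $c$ of $g$ on $\mathcal N\cap\mathcal M$ is positive, and $g>c$ on $\partial\mathcal N\cap\mathcal M$.
\end{itemize}
Let $Y^1$ attain this minimum. Define
\[
\Delta(Y)=\sum_{T\in\mathcal T}\ \sum_{x\text{ stiff}}\dist(x_T,\U(Y)^0_T),\qquad
\mathcal K_\rho=\{Y\in\mathcal N:\ \Delta(Y)\le1/\rho\}.
\]
On $\mathcal N$, the function $\Delta$ is continuous and vanishes exactly on $\mathcal M$. Since $\U(Y)^0_T$ and $\A_T$ have the same dimension,
\begin{equation}\label{eq:gap}
\|P_Tv'\|\le C\Delta(Y)\|v'\|\qquad(v'\in\U(Y)^0,\ T\in\mathcal T).
\end{equation}

We claim that for large $\rho$ the image of $\mathcal K_\rho$ under the chart $Y\mapsto D_\rho\U(Y)$ is a trap, centered at the image of $Y^1$. Let $F_\rho$ be the sum of $F^{x,T}_\rho$ over all columns, so that $F_\rho=\rho^2f_G$ in this chart. By Lemma~\ref{lem:heavy}, $F_\rho(Y^1)\to c$.

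If the claim fails, then along a sequence $\rho\to\infty$ there are points $Y_\rho\in\mathcal K_\rho$ that are zeros of $F_\rho$, or are boundary points with $F_\rho(Y_\rho)\le F_\rho(Y^1)$. Passing to a subsequence, $Y_\rho\to Y\in\mathcal N\cap\mathcal M$. By Lemma~\ref{lem:heavy}, the columns that are not stiff contribute $g(Y)+o(1)\ge c+o(1)$. Hence the $Y_\rho$ are eventually not zeros, $g(Y)=c$, and $Y\notin\partial\mathcal N$. It follows that $\Delta(Y_\rho)=1/\rho$ eventually, and that the stiff columns contribute $o(1)$.

For a stiff column $x$ with mask $T$, there are thus $v\in\U(Y_\rho)$ and $\alpha$ with
\[
\|D_\rho v\|=1,\qquad\|(v-\alpha x)_T\|=o(1/\rho).
\]
Write $v=v'+v_kz$, where $v'\in\U(Y_\rho)^0$ and $z$ is the shortest vector of $\U(Y_\rho)$ with $z_k=1$. The norm $\|P_Tz\|$ is bounded below, because $\dim\U(Y)_T=r$ and $\U(Y)^0_T=\A_T$. Since $P_Tx=0$, inequality \eqref{eq:gap} gives $\rho|v_k|\le C\|v'\|+o(1)$. Therefore $1=\|D_\rho v\|\le C\|v'\|+o(1)$.

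So $\|v'\|$ is bounded below, and hence so are $\|v_T\|$ and $|\alpha|$. We conclude that $\dist(x_T,\U(Y_\rho)_T)=o(1/\rho)$ for all stiff $x$ and all tied $T$. Lemma~\ref{lem:tied} now gives $\Delta(Y_\rho)=o(1/\rho)$, a contradiction. This proves the theorem.

\subsection{Proof of Proposition \ref{prop:few}}\label{app:few}

Discard the columns whose observed part is zero. Fix $\U$ and put $c=f_G(\U)$. It suffices to show that the connected component of $\U$ in $\{f_G\le c\}$ contains a zero, since then $\U$ is not the center of a trap.

Let $\mathcal V$ be the set of $m\times n$ matrices $V$ of rank at most $r$ such that $\|V-B\|_F^2\le c$ for some $B=[b_1,\dots,b_n]$ with unit columns $b_i\in\B_i$. Every element of $\G_{m,r}$ that contains the columns of such a $V$ has $f_G\le c$. For a path $V(t)$ in $\mathcal V$, the compact set
\[
\{(t,\U'):\ \spn V(t)\subseteq\U'\}
\]
projects onto an interval with connected fibers, so it is connected. Choose $b_i$ closest to $\U$, and let $P$ be the orthogonal projection onto $\U$. Then $PB\in\mathcal V$. It is enough to join $PB$, within $\mathcal V$, to a matrix whose columns are unit vectors of the spaces $\B_i$.

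If $n\le r$, use the segment from $PB$ to $B$. If $n=r+1$, choose a unit vector $a$ with $PBa=0$. Then $\|Ba\|^2\le c$, and the segment from $PB$ to $B(I-aa^T)$ lies in $\mathcal V$.

Put $w=(a_ib_i)_i\in\bigoplus_i\B_i$. The true columns $x_i\in\B_i$ are linearly dependent, so there is a nonzero $w^*\in\bigoplus_i\B_i$ with $\sum_iw_i^*=0$. Choose its sign so that $\langle w,w^*\rangle\ge0$. Then $w(t)=(1-t)w+tw^*$ is never zero on $[0,1]$, and
\[
\Big\|\sum_iw_i(t)\Big\|=(1-t)\|Ba\|\le\sqrt c\,\|w(t)\| .
\]
Each $w_i(t)$ is affine in $t$, so it either never vanishes or stays on a line through the origin. Hence $w_i(t)/\|w(t)\|=a_i(t)b_i(t)$, with continuous unit vectors $a(t)$ and $b_i(t)\in\B_i$. If $a_i\ne0$, we can take $b_i(0)=b_i$. If $a_i=0$, then $b_i$ does not affect $Ba$, and we first move it to $b_i(0)$ within the unit sphere of $\B_i$, choosing the sign of $b_i(0)$ suitably.

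The path $B(t)(I-a(t)a(t)^T)$ lies in $\mathcal V$. Since $B(1)a(1)=0$, it ends at $B(1)$, as required.

\end{document}
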